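\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}

\def\F{{\cal F}}
\def\R{{\mathbb R}}
\def\Pp{{\mathbb P}}
\def\Ee{{\mathbb E}}
\def\d{{\rm d}}

\title{An Elementary Proof of the Martingale Property for Pure-Jump Markov Processes, with the Law of the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Shiozawa and Wang proved that a pure-jump Feller process whose jumping kernel has no drift and bounded second moments is a purely discontinuous martingale with finite second moment. We obtain their theorem from one family of exponential martingales, by letting the frequency tend to zero and to infinity. No stochastic calculus and no L\'evy system is used. We also deduce their law of the iterated logarithm from the Brownian one, and cover Hunt processes by the same proofs.
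\end{abstract}

\allowdisplaybreaks

\section{Introduction}

The mean and the variance of a L\'evy process can be read from its characteristic exponent near the origin, and its Gaussian part from the growth of the exponent at infinity. These two limits therefore decide whether the process is a purely discontinuous martingale with finite second moment.

For jump processes with a state dependent kernel, this question was treated by Shiozawa and Wang \cite{ShW}. Their main result, \cite[Theorem 2.2]{ShW}, is Theorem \ref{thm:main} below, and they give two proofs of it. The first derives moment formulas by cutting off unbounded test functions, stopping the process and applying Gronwall's inequality. It then removes the continuous martingale part by means of the decomposition of the quadratic variation and the L\'evy system formula. The second starts from the identification of the semimartingale characteristics of a Feller process, and from its canonical representation by compensated random measures (\cite[Theorem 2.44]{BSW}, \cite[Theorems II.2.34 and II.2.42]{JS}). Both proofs thus import a theorem which identifies the compensator of the jumps, and both quote conservativeness. We know of no later simplification.

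The purpose of this note is to show that the two limits used for L\'evy processes suffice here too. We apply Dynkin's formula to a plane wave of frequency $\theta$. The limit $\theta\to0$ gives the second moment, the martingale property and the predictable quadratic variation together. The limit $\theta\to\infty$ gives orthogonality to all continuous martingales, which is the definition of pure discontinuity. Apart from Dynkin's formula for smooth compactly supported functions, the tools are optional stopping, Fatou's lemma, dominated convergence and the Cauchy--Schwarz inequality. The jumps of the paths are never examined.

Several ingredients are known. Exponential martingales of this kind also underlie \cite[Theorem II.2.42]{JS}. K\"uhn \cite[Section 4]{Ku} bounds moments of L\'evy-type processes by cutting off plane waves and applying Fatou's lemma at low frequency; our moment bound is a special case of her argument in which stopping and Gronwall's inequality can be omitted. The high frequency limit is the usual way to prove uniqueness of the Gaussian coefficient in the L\'evy--Khintchine formula (\cite[Theorem 8.1]{Sa}), and partitions on which a continuous martingale oscillates little are classical (see, e.g., \cite{KW}). The step that we have not seen elsewhere is the estimate \eqref{eq:orth}, which combines these last two ideas and replaces the semimartingale theory.

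As an application, \cite{ShW} derives the law of the iterated logarithm (LIL) from a theorem of J.-G. Wang \cite{W} on stochastic integrals. We prove it without that theorem. A tail estimate, again from Dynkin's formula, reduces it to the Brownian LIL by Strassen's method of truncation and Skorokhod embedding (\cite{St}; see also \cite[Chapter 4]{HH}). The lower bound on the kernel by a fixed measure, assumed in \cite{ShW}, is not needed.

Section \ref{sec:feller} deals with Feller processes; the whole proof of the main theorem is in Subsection \ref{sub:main}. Section \ref{sec:hunt} carries the results over to Hunt processes given by semi-Dirichlet forms.

We write $x\cdot y$ for the inner product of $\R^d$ and $x^{(j)}$ for the $j$th coordinate of $x$. The space $C_\infty(\R^d)$ consists of the continuous functions vanishing at infinity, $C_c^\infty(\R^d)$ of the smooth functions with compact support, and $C_b^\infty(\R^d)$ of the smooth functions which are bounded together with each derivative. Integrals in $z$ are over $\R^d\setminus\{0\}$ unless a domain is shown. We fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$, $\chi(x)=1$ for $|x|\le2$ and $\chi(x)=0$ for $|x|\ge3$.

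\section{Feller processes as martingales}\label{sec:feller}
\subsection{Preliminaries}\label{sub:prelim}

Let $X=\{(X_t)_{t\ge0},(\F_t)_{t\ge0},(\Pp_x)_{x\in\R^d}\}$ be a Feller process, that is, a Markov process whose semigroup acts strongly continuously on $C_\infty(\R^d)$. Let $(L,D(L))$ be its generator. We take the usual version: the filtration is complete and right continuous, the paths are c\`adl\`ag in the one-point compactification $\R^d\cup\{\partial\}$, and they stay at $\partial$ once $X_t$ or $X_{t-}$ equals $\partial$. Functions on $\R^d$ are given the value $0$ at $\partial$. Dynkin's formula (\cite[Theorem 1.36]{BSW}) says that
\begin{equation}\label{eq:dynkin}
M_t^{[u]}:=u(X_t)-u(X_0)-\int_0^tLu(X_s)\,\d s
\end{equation}
is a $\Pp_x$-martingale for all $u\in D(L)$ and $x\in\R^d$.

\begin{assum}\label{assum:gen}
We have $C_c^\infty(\R^d)\subset D(L)$, and for $u\in C_c^\infty(\R^d)$,
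$$
Lu(x)=\int\left(u(x+z)-u(x)-\nabla u(x)\cdot z\,{\bf1}_{\{|z|<1\}}\right)N(x,\d z),
$$
where the non-negative kernel $N$ satisfies
$$
K:=\sup_{x\in\R^d}\int|z|^2\,N(x,\d z)<\infty.
$$
\end{assum}

Recall that a real local martingale $Y$ with $Y_0=0$ is \emph{purely discontinuous} if $YZ$ is a local martingale for every continuous local martingale $Z$ (\cite[Definition I.4.11]{JS}). For $X$, the term refers to each coordinate of $X-X_0$.

\subsection{The martingale property}\label{sub:main}

\begin{thm}[{\cite[Theorem 2.2]{ShW}}]\label{thm:main}
Suppose that Assumption {\rm\ref{assum:gen}} holds and that
\begin{equation}\label{eq:drift}
\int_{\{|z|\ge1\}}z\,N(x,\d z)=0,\quad x\in\R^d.
\end{equation}
Then, under every $\Pp_x$, the process $X$ is a purely discontinuous martingale, $\Ee_x|X_t|^2<\infty$ for all $t\ge0$, and
\begin{equation}\label{eq:bracket}
\langle X^{(j)},X^{(k)}\rangle_t=\int_0^t\int z^{(j)}z^{(k)}\,N(X_s,\d z)\,\d s,\quad 1\le j,k\le d.
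\end{equation}
\end{thm}

By \eqref{eq:drift}, the generator can be written as
\begin{equation}\label{eq:L}
Lu(x)=\int\left(u(x+z)-u(x)-\nabla u(x)\cdot z\right)N(x,\d z).
\end{equation}
The integrand has modulus at most $\frac12\|\nabla^2u\|_\infty|z|^2$. So \eqref{eq:L} defines $Lu$ for all $u\in C_b^\infty(\R^d)$, and
\begin{equation}\label{eq:Lbound}
\|Lu\|_\infty\le \tfrac12K\|\nabla^2u\|_\infty.
\end{equation}
We need one preparatory fact, whose short proof is given after that of the theorem.

\begin{prop}\label{prop:bounded}
Under the hypotheses of Theorem {\rm\ref{thm:main}}, $X$ is conservative, and $M^{[u]}$ is a martingale for every real or complex valued $u\in C_b^\infty(\R^d)$.
\end{prop}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Fix the starting point $x$ and a unit vector $r$. Write $\Ee=\Ee_x$ and $Y_t=r\cdot(X_t-x)$. For $\theta>0$, put
$$
g_\theta(y)=\int\frac{2}{\theta^2}\left(1+i\theta\, r\cdot z-e^{i\theta r\cdot z}\right)N(y,\d z),
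\qquad g_0(y)=\int(r\cdot z)^2\,N(y,\d z).
$$
The first integrand has modulus at most $(r\cdot z)^2$. By dominated convergence we have, pointwise,
\begin{equation}\label{eq:g}
|g_\theta|\le K,\qquad \lim_{\theta\to0}g_\theta=g_0,\qquad \lim_{\theta\to\infty}g_\theta=0.
\end{equation}
The function $u(y)=e^{i\theta r\cdot(y-x)}$ satisfies $Lu=-\frac12\theta^2g_\theta u$. Hence, by Proposition \ref{prop:bounded},
\begin{equation}\label{eq:exp}
M_t^\theta:=e^{i\theta Y_t}-1+\frac{\theta^2}{2}\int_0^te^{i\theta Y_s}g_\theta(X_s)\,\d s
\quad\text{is a martingale.}
\end{equation}

\emph{Step 1: $\theta\to0$.}
Since $\Ee[{\rm Re}\,M_t^\theta]=0$, we have $\Ee[2\theta^{-2}(1-\cos\theta Y_t)]\le Kt$. Fatou's lemma gives $\Ee Y_t^2\le Kt$. Moreover, by \eqref{eq:g},
$$
\frac1\theta\,{\rm Im}\,M_t^\theta\to Y_t,\qquad
-\frac{2}{\theta^2}\,{\rm Re}\,M_t^\theta\to Y_t^2-\int_0^tg_0(X_s)\,\d s.
$$
For $\theta\le1$, the left hand sides are dominated by $|Y_t|+Kt$ and $Y_t^2+Kt$ respectively. So the convergence holds in $L^1$, and both limits are martingales. Thus $Y$ is a martingale with finite second moment and $\langle Y\rangle_t=\int_0^tg_0(X_s)\,\d s$. As $r$ is arbitrary, polarization gives \eqref{eq:bracket}.

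\emph{Step 2: $\theta\to\infty$.}
Let $Z$ be a continuous local martingale. To show that $YZ$ is a local martingale, we may assume, after subtracting $Z_0$, stopping and scaling, that $Z_0=0$ and $|Z|\le1$. It is then enough to prove that $\Ee[Y_TZ_T]=0$ for every stopping time $T$ bounded by a constant $t$. Set
$$
T_0=0,\qquad T_k=T\wedge\inf\{s\ge T_{k-1}:|Z_s-Z_{T_{k-1}}|\ge\theta^{-2}\},
$$
and let $\Delta_kY$, $\Delta_kZ$ be the increments of $Y$, $Z$ from $T_{k-1}$ to $T_k$. Because $Z$ is continuous, $|\Delta_kZ|\le\theta^{-2}$, and almost surely $T_k=T$ for large $k$.

Optional stopping in \eqref{eq:exp} gives $\Ee[e^{-i\theta Y_{T_{k-1}}}(M^\theta_{T_k}-M^\theta_{T_{k-1}})]=0$, so that
\begin{equation}\label{eq:incr}
\Ee|e^{i\theta\Delta_kY}-1|^2=2\,{\rm Re}\,\Ee[1-e^{i\theta\Delta_kY}]
\le\theta^2\,\Ee\int_{T_{k-1}}^{T_k}|g_\theta(X_s)|\,\d s.
\end{equation}
From $|e^{ia}-1-ia|\le a^2/2$ with $a=\theta\Delta_kY$, we also get
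$$
|\Delta_kY\,\Delta_kZ|\le\frac{|e^{i\theta\Delta_kY}-1|}{\theta}\,|\Delta_kZ|+\frac{(\Delta_kY)^2}{2\theta}.
$$
Orthogonality of martingale increments yields $\sum_k\Ee(\Delta_kZ)^2\le1$, $\sum_k\Ee(\Delta_kY)^2\le Kt$ and
$\Ee[Y_TZ_{T_n}]=\sum_{k\le n}\Ee[\Delta_kY\Delta_kZ]$. Let $n\to\infty$ in the last identity, and apply the Cauchy--Schwarz inequality and \eqref{eq:incr}. The result is
\begin{equation}\label{eq:orth}
|\Ee[Y_TZ_T]|\le\sum_{k\ge1}\Ee|\Delta_kY\,\Delta_kZ|
\le\left(\Ee\int_0^t|g_\theta(X_s)|\,\d s\right)^{1/2}+\frac{Kt}{2\theta}.
\end{equation}
By \eqref{eq:g}, the right hand side tends to $0$ as $\theta\to\infty$. Hence $Y$ is purely discontinuous.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:bounded}}]
We may take $u$ real. The functions $u_n=u\,\chi(\cdot/n)\in C_c^\infty(\R^d)$ agree with $u$ on $\{|y|\le2n\}$, and they and their second derivatives are bounded uniformly in $n$. By dominated convergence in \eqref{eq:L} and by \eqref{eq:Lbound}, $Lu_n\to Lu$ pointwise and boundedly. So $M_t^{[u_n]}\to M_t^{[u]}$ boundedly for each $t$, and $M^{[u]}$ is a martingale. For $u=1$ on $\R^d$ we have $Lu=0$, and $\Ee_xM_t^{[u]}=0$ reads $\Pp_x(X_t\in\R^d)=1$.
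\end{proof}

\subsection{Application to the law of the iterated logarithm}\label{sub:lil}

Put $h(t)=\sqrt{2t\log\log t}$ for $t>e$, and $X_t^r=r\cdot X_t$ for a unit vector $r$.

\begin{assum}\label{assum:lil}
\begin{enumerate}
\item[{\rm(i)}] There is a measure $\nu$ with $\int|z|^2\,\nu(\d z)<\infty$ such that $N(x,\cdot)\le\nu$ for all $x\in\R^d$.
\item[{\rm(ii)}] There are constants $0<\lambda\le\Lambda<\infty$ such that $\lambda\le\int(r\cdot z)^2\,N(x,\d z)\le\Lambda$ for all $x\in\R^d$ and all unit vectors $r$.
\end{enumerate}
\end{assum}

This is \cite[Assumption 2.5]{ShW} with the minorizing measure left out, so the next theorem contains \cite[Theorem 2.6]{ShW}.

\begin{thm}\label{thm:lil}
Suppose that Assumptions {\rm\ref{assum:gen}} and {\rm\ref{assum:lil}} and condition \eqref{eq:drift} hold, and let $x\in\R^d$.
\begin{enumerate}
\item[{\rm(1)}] For each unit vector $r$, $\ \displaystyle\limsup_{t\to\infty}X_t^r/h(\langle X^r\rangle_t)=1$, $\Pp_x$-a.s.
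\item[{\rm(2)}] $\displaystyle\sqrt\lambda\le\limsup_{t\to\infty}|X_t|/h(t)\le\sqrt\Lambda$, $\Pp_x$-a.s.
\end{enumerate}
\end{thm}

We use three textbook facts.
\begin{enumerate}
\item[(a)] (\cite[Theorem 13.18 and Lemma 14.7]{Ka}) A standard Brownian motion $B$ satisfies, almost surely,
$$
\limsup_{t\to\infty}\frac{B_t}{h(t)}=1,\qquad
\lim_{\rho\downarrow1}\limsup_{t\to\infty}\sup_{t\le s\le\rho t}\frac{|B_s-B_t|}{h(t)}=0.
$$
\item[(b)] (Skorokhod embedding, \cite[Theorem 14.16]{Ka}) Let $S_n=w_1+\dots+w_n$ be a martingale with finite fourth moments and natural filtration $({\cal G}_n)$. On an extension of the probability space, there are a Brownian motion $B$ and random times $0=\tau_0\le\tau_1\le\cdots$ such that $S_n=B_{\tau_n}$ and, with ${\cal H}_n=\sigma(S_k,\tau_k:k\le n)$ and an absolute constant $C$,
$$
\Ee[\tau_n-\tau_{n-1}\mid{\cal H}_{n-1}]=\Ee[w_n^2\mid{\cal G}_{n-1}],\qquad
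\Ee(\tau_n-\tau_{n-1})^2\le C\,\Ee w_n^4.
$$
\item[(c)] If $(\zeta_n)$ is adapted to a filtration $({\cal A}_n)$ and $\sum_nn^{-2}\Ee\zeta_n^2<\infty$, then $\sum_{k\le n}(\zeta_k-\Ee[\zeta_k\mid{\cal A}_{k-1}])=o(n)$ a.s. This follows from the convergence of $L^2$-bounded martingales and Kronecker's lemma.
\end{enumerate}
The measure $\nu$ enters only through the following lemma.

\begin{lem}\label{lem:tail}
Let $\xi_n=\sup_{n-1\le s\le n}|X_s-X_{n-1}|$. Under the hypotheses of Theorem {\rm\ref{thm:lil}}, there is a random variable $W\ge0$ with $\Ee W^2<\infty$ such that
$$
\Ee_x[f(\xi_n)\mid\F_{n-1}]\le\Ee f(W)
$$
for all $x\in\R^d$, $n\ge1$ and non-decreasing $f\ge0$.
\end{lem}

\begin{proof}
Let $R>0$ and $u(y)=\chi((y-x)/R)$. If $|y-x|\le R$, then
$$
-Lu(y)=\int(1-u(y+z))\,N(y,\d z)\le\nu(|z|>R).
$$
For every $y$, \eqref{eq:Lbound} gives $|Lu(y)|\le cR^{-2}$ with $c=\frac12K\|\nabla^2\chi\|_\infty$. Therefore
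$$
-Lu(y)\le\nu(|z|>R)+cR^{-4}|y-x|^2,\quad y\in\R^d.
$$
Let $T=1\wedge\inf\{s:|X_s-x|>3R\}$, so that $u(X_T)=0$ on $\{\xi_1>3R\}$. By \eqref{eq:bracket}, $\Ee_x|X_s-x|^2\le Ks$. Stopping \eqref{eq:dynkin} at $T$, we obtain
$$
\Pp_x(\xi_1>3R)\le1-\Ee_xu(X_T)\le\nu(|z|>R)+cKR^{-4}=:G(R).
$$
Choose $W$ with $\Pp(W>3R)=1\wedge G(R)$ for $R>0$. Then $\Ee W^2<\infty$, since $\int_1^\infty RG(R)\,\d R<\infty$. As $W$ stochastically dominates $\xi_1$ under every $\Pp_x$, the Markov property finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:lil}}]
(1) Let $Y_t=r\cdot(X_t-x)$ and $A_t=\langle X^r\rangle_t$. By Theorem \ref{thm:main}, $Y$ and $Y^2-A$ are martingales, and $\lambda(t-s)\le A_t-A_s\le\Lambda(t-s)$ for $s\le t$.

We first truncate the increments $y_n=Y_n-Y_{n-1}$. Put
$$
y_n'=y_n{\bf1}_{\{|y_n|\le\sqrt n\}},\quad m_n=\Ee[y_n'\mid\F_{n-1}],\quad w_n=y_n'-m_n,\quad S_n=\sum_{k\le n}w_k.
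$$
By Lemma \ref{lem:tail},
$$
\sum_{n\ge1}\Ee\left[1\wedge\frac{\xi_n^4}{n^2}\right]\le\Ee\int_0^\infty\left(1\wedge\frac{W^4}{s^2}\right)\d s=2\,\Ee W^2<\infty.
$$
Hence almost surely $\xi_n\le\sqrt n$ for large $n$. Since $|y_n'|\le\xi_n\wedge\sqrt n$ and $\Ee w_n^4\le16\,\Ee(y_n')^4$, we also get
\begin{equation}\label{eq:fourth}
\sum_{n\ge1}n^{-2}\Ee w_n^4<\infty.
\end{equation}
The lemma further gives
$$
\Ee[y_n^2{\bf1}_{\{|y_n|>\sqrt n\}}\mid\F_{n-1}]\le\varepsilon_n:=\Ee[W^2{\bf1}_{\{W>\sqrt n\}}]\to0.
$$
As $\Ee[y_n\mid\F_{n-1}]=0$, it follows that $|m_n|\le\varepsilon_n/\sqrt n$. Consequently, almost surely,
\begin{gather}
Y_t=S_{\lfloor t\rfloor}+O(\sqrt t),\label{eq:approx}\\
\left|\Ee[w_n^2-(A_n-A_{n-1})\mid\F_{n-1}]\right|=\left|\Ee[w_n^2-y_n^2\mid\F_{n-1}]\right|\le\varepsilon_n+m_n^2\to0.\label{eq:var}
\end{gather}

Now embed $(S_n)$ as in (b). By \eqref{eq:fourth}, fact (c) applies to $\tau_n-\tau_{n-1}$ with $({\cal H}_n)$ and to $w_n^2$ with $({\cal G}_n)$. Their conditional means agree, so $\tau_n=\sum_{k\le n}w_k^2+o(n)$. Fact (c) also applies to $w_n^2-(A_n-A_{n-1})$ with $(\F_n)$, and with \eqref{eq:var} it gives $\sum_{k\le n}w_k^2=A_n+o(n)$. Thus $\tau_{\lfloor t\rfloor}/A_t\to1$ a.s. By \eqref{eq:approx} and the second part of (a),
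$$
Y_t=B_{\tau_{\lfloor t\rfloor}}+O(\sqrt t)=B_{A_t}+o(h(A_t))\quad\text{a.s.}
$$
Since $A$ increases continuously to infinity, the first part of (a) proves (1).

(2) We have $\lambda t\le A_t\le\Lambda t$, and $h(at)/h(t)\to\sqrt a$ for $a>0$. So (1) shows that $\limsup_{t\to\infty}X_t^r/h(t)\in[\sqrt\lambda,\sqrt\Lambda]$ a.s.\ for each $r$. The lower bound follows from $|X_t|\ge X_t^r$. For $\varepsilon\in(0,1)$, take a finite $\varepsilon$-net $Q$ of the unit sphere. Then $(1-\varepsilon)|X_t|\le\max_{r\in Q}X_t^r$, and letting $\varepsilon\to0$ along a sequence gives the upper bound.
\end{proof}

\subsection{An example}

The examples of \cite[Subsection 2.4]{ShW} satisfy our assumptions. Here is one with no minorizing measure. Let $d=1$, let $p:\R\to[0,1]$ be continuous and onto, and put
$$
N(x,\cdot)=p(x)(\delta_1+\delta_{-1})+\tfrac14(1-p(x))(\delta_2+\delta_{-2}).
$$
The operator $L$ is bounded on $C_\infty(\R)$ and satisfies the positive maximum principle, so it generates a Feller process. Two of the measures $N(x,\cdot)$ are mutually singular. Still, Theorem \ref{thm:lil} applies with $\lambda=\Lambda=2$, and $\limsup_{t\to\infty}|X_t|/h(t)=\sqrt2$ a.s.

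\section{Hunt processes as martingales, and their LIL}\label{sec:hunt}

The Feller property was used above only to obtain the path regularity and \eqref{eq:dynkin} for $u\in C_c^\infty(\R^d)$. Hunt processes have this path regularity, so for the second class of processes in \cite{ShW} it remains to check \eqref{eq:dynkin}.

\subsection{Semi-Dirichlet forms of jump type}

Let $J(x,y)\ge0$ be a Borel function defined for $x\ne y$ in $\R^d$. Put $J_s(x,y)=\frac12(J(x,y)+J(y,x))$ and $J_a=J-J_s$, and suppose that
\begin{equation}\label{eq:J}
\sup_x\int(1\wedge|x-y|^2)J_s(x,y)\,\d y<\infty,\qquad
\sup_x\int_{\{J_s(x,y)\ne0\}}\frac{J_a(x,y)^2}{J_s(x,y)}\,\d y<\infty.
\end{equation}
Let $(\cdot,\cdot)$ be the inner product of $L^2(\R^d)$. For $u,v\in C_c^\infty(\R^d)$, set
$$
L_nu(x)=\int_{\{|y-x|\ge1/n\}}(u(y)-u(x))J(x,y)\,\d y,\qquad \eta(u,v)=-\lim_{n\to\infty}(L_nu,v).
$$
By \cite{FU,SchW}, the limit exists, and $\eta$ extends to a regular lower bounded semi-Dirichlet form $(\eta,{\cal D})$. Fix a sufficiently large $\alpha>0$ and put $\eta_\alpha=\eta+\alpha(\cdot,\cdot)$. Then $\eta_\alpha(u,u)^{1/2}$ is a norm on ${\cal D}$, stronger than the $L^2$-norm, for which $C_c^\infty(\R^d)$ is dense and $\eta$ is continuous. For $f\in L^2(\R^d)$, the resolvent $G_\alpha f$ is the unique element of ${\cal D}$ with $\eta_\alpha(G_\alpha f,v)=(f,v)$ for all $v\in{\cal D}$.

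Call a set exceptional if it has zero capacity. Let $X$ be a Hunt process, defined outside an exceptional set ${\cal N}_0$, which is properly associated with $(\eta,{\cal D})$ (\cite[Theorem 4.1]{FU}). This means that
$$
R_\alpha f(x)=\Ee_x\int_0^\infty e^{-\alpha s}f(X_s)\,\d s
$$
is a quasi-continuous version of $G_\alpha f$ for each bounded Borel $f\in L^2(\R^d)$. We recall two standard facts (\cite[Section 4]{FU}, \cite[Lemma 2.1.4]{FOT}). Quasi-continuous functions which agree almost everywhere agree outside an exceptional set. A countable union of exceptional sets lies in a Borel properly exceptional set ${\cal N}\supset{\cal N}_0$, that is, a null set which is almost surely never hit by $X_t$ or $X_{t-}$ when $X_0\notin{\cal N}$.

\subsection{The martingale property and the LIL}

\begin{assum}\label{assum:hunt}
We have $\sup_x\int|y-x|^2J(x,y)\,\d y<\infty$, and
$$
\int_{\{|y-x|\ge\varepsilon\}}(y-x)J(x,y)\,\d y=0,\quad x\in\R^d,\ \varepsilon>0.
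$$
\end{assum}

These are the first two conditions of \cite[Assumption 3.1]{ShW}; the third follows from them. Let $N(x,\d z)=J(x,x+z)\,\d z$, and define $L$ by \eqref{eq:L}. The next lemma is proved by the usual resolvent argument; compare \cite[Theorem 4.3]{FU} and \cite[Lemma 3.2]{ShW}.

\begin{lem}\label{lem:hunt}
Under Assumption {\rm\ref{assum:hunt}}, there is a properly exceptional set ${\cal N}\supset{\cal N}_0$ such that $M^{[u]}$ is a $\Pp_x$-martingale for all $u\in C_c^\infty(\R^d)$ and $x\notin{\cal N}$.
\end{lem}

\begin{proof}
Let $u\in C_c^\infty(\R^d)$. By Assumption \ref{assum:hunt}, $L_nu$ is the integral \eqref{eq:L} restricted to $|z|\ge1/n$. Hence $L_nu\to Lu$ boundedly, and $\eta(u,v)=-(Lu,v)$ for $v\in C_c^\infty(\R^d)$. At points $x$ with ${\rm dist}(x,{\rm supp}\,u)\ge1$,
$$
|Lu(x)|\le2\int_{\{|y-x|\ge1\}}|u(y)|J_s(x,y)\,\d y,
$$
which is integrable in $x$ by \eqref{eq:J} and the symmetry of $J_s$. So $f=\alpha u-Lu$ is bounded and integrable, and thus in $L^2(\R^d)$. By density, $u=G_\alpha f$. Therefore $u=R_\alpha f$ outside an exceptional set.

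Choose a countable subset of $C_c^\infty(\R^d)$ which is dense for the norm $\|u\|_\infty+\|\nabla^2u\|_\infty$, and a properly exceptional set ${\cal N}\supset{\cal N}_0$ containing the corresponding exceptional sets. For $u$ in this subset and $x\notin{\cal N}$, the Markov property gives
$$
U_t:=e^{-\alpha t}u(X_t)+\int_0^te^{-\alpha s}f(X_s)\,\d s
=\Ee_x\left[\int_0^\infty e^{-\alpha s}f(X_s)\,\d s\,\Big|\,\F_t\right].
$$
Thus $U$ is a bounded martingale. By Fubini's theorem, so is, on bounded time intervals,
$$
e^{\alpha t}U_t-U_0-\alpha\int_0^te^{\alpha s}U_s\,\d s=M_t^{[u]}.
$$
By \eqref{eq:Lbound}, the martingale property passes to all $u\in C_c^\infty(\R^d)$.
\end{proof}

We can now recover \cite[Theorem 3.3]{ShW}.

\begin{thm}
Under Assumption {\rm\ref{assum:hunt}}, the conclusions of Theorem {\rm\ref{thm:main}} hold for every $x\notin{\cal N}$. If $N$ also satisfies Assumption {\rm\ref{assum:lil}}, then so do those of Theorem {\rm\ref{thm:lil}}.
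\end{thm}

\begin{proof}
The process started in $\R^d\setminus{\cal N}$ never hits ${\cal N}$, and Lemma \ref{lem:hunt} supplies \eqref{eq:dynkin} for all such starting points. The proofs in Subsections \ref{sub:main} and \ref{sub:lil} therefore apply without change, with $x$ ranging over $\R^d\setminus{\cal N}$.
\end{proof}

\end{document}
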